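\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[margin=25truemm]{geometry}
\usepackage[unicode]{hyperref}

\newcommand{\TJF}{\mathrm{TJF}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mell}{M_{\mathrm{ell}}}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\teta}{\widetilde{\eta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Periodicity and Sharp Vanishing Lines for Topological Jacobi Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

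\begin{abstract}
We show that the spectra $\TJF_m$ of topological Jacobi forms are periodic in $m$ up to torsion-free summands, with period $24$ integrally and period $8$ at the prime $2$. This decomposes the $2$-local $\TJF_m$ into indecomposable $\TMF$-modules for every $m\ge1$. Duality then reduces all differentials in the $2$-local descent spectral sequence to the cases $m\le4$. We find the exact vanishing line in every index: the last differential is always $d_{23}$, and the highest nonzero line of the $E_\infty$-page is $s=20$ if $m\equiv\pm3\pmod 8$ and $s=22$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum $\TMF$ of topological modular forms is the ring of functions on the moduli stack $\cM$ of oriented elliptic curves. In the equivariant theory of Gepner--Meier \cite{GM}, the circle group corresponds to the universal curve $p\colon\cE\to\cM$, and the multiples of its standard representation correspond to the line bundles $\cO_\cE(me)$. The global sections
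\[
\TJF_m\coloneqq\Gamma\bigl(\cE,\cO_\cE(me)\bigr)
\]
are the spectra of \emph{topological Jacobi forms} \cite{BM,Tom}. They refine the Jacobi forms of index $\frac m2$, and they are the targets of the topological elliptic genera of Lin--Yamashita \cite{LY}.

Bauer--Meier \cite[Theorem 1.7]{BM} and Tominaga \cite[Theorem 1.1]{Tom} identified $\TJF_m$ with $\TMF\otimes P_m$ for a complex $P_m$ with $m$ cells. At odd primes the homotopy groups are computed in \cite{BM}, and the $3$-local module structure is described in an appendix of Lin--Tominaga--Yamashita \cite{LTY}. At the prime $2$, \cite[Theorem 1.2]{Tom} gives a horizontal vanishing line at $s=24$ in the descent spectral sequence and states that the differentials are determined for every $m$. The differentials are worked out there one index at a time, for $2\le m\le7$ and $m=\infty$. For larger finite $m$, that paper records a periodicity of the first two differentials of the algebraic spectral sequence computing the $E_2$-term.

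Here we prove that the spectra themselves are periodic in $m$, and we replace the bound $24$ by the exact value in each index.

\subsection{Main results}

\begin{thm}\label{thm:A}
Let $m\ge1$.
\begin{enumerate}
\item There is an equivalence of $\TMF$-modules
\[
\TJF_{m+24}\simeq\Sigma^{48}\TJF_m\oplus W,
\]
where $W$ is independent of $m$, the descent spectral sequence of $W$ is concentrated on the zero line, and $\pi_*W$ is even and torsion-free.
\item Write $m=8q+k$ with $1\le k\le8$. After inverting $3$,
\[
\TJF_m\simeq\Sigma^{16q}\TJF_k\oplus\bigoplus_{i=0}^{q-1}\Sigma^{16i}\TMF_1(3),
\qquad
\TJF_8\simeq\TJF_7\oplus\Sigma^{16}\TMF .
\]
At the prime $2$, the modules $\TJF_1=\TMF$, $\TJF_2,\dots,\TJF_7$ and $\TMF_1(3)$ are indecomposable.
\item At the prime $2$, the $\TMF$-linear dual of $\TJF_5$ is $\Sigma^{-16}\TJF_5$.
\end{enumerate}
\end{thm}

In particular, the torsion subgroup of $\pi_n\TJF_m$ and the cokernel of the map from $\pi_n\TJF_m$ to Jacobi forms are unchanged under $(m,n)\mapsto(m+24,n+48)$. The periods $24$ and $8$ are minimal (Remark \ref{rem:minimal}). The splitting fails for $\tmf\otimes P_m$ (Remark \ref{rem:conn}), so it does not come from a splitting of $P_m$.

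Let $E_r(m)$ be the $2$-local descent spectral sequence of $\TJF_m$. Let $g$ be the class detecting $\bk\in\pi_{20}\TMF$, and put $\hE_r(m)=g^{-1}E_r(m)$. This localization has the same $E_2$-term as $E_r(m)$ in positive filtration, and it determines all differentials of $E_r(m)$ (Lemma \ref{lem:compare}). Write $[a,b]$ for the shift raising the stem by $a$ and the filtration by $b$.

\begin{thm}\label{thm:B}
Let $m\ge1$.
\begin{enumerate}
\item There are isomorphisms of spectral sequences $\hE_r(m+8)\cong\hE_r(m)[16,0]$ and
\begin{align*}
\hE_r(5)&\cong\hE_r(3)[-1,-1], & \hE_r(6)&\cong\hE_r(2)[13,1],\\
\hE_r(7)&\cong\hE_r(1)[17,1], & \hE_r(8)&\cong\hE_r(1)[16,0]\oplus\hE_r(1)[17,1].
\end{align*}
\item The differential $d_{23}$ of $E_r(m)$ is nonzero in arbitrarily high filtration, and $E_{24}(m)=E_\infty(m)$.
\item The largest $s$ such that $E^s_\infty(m)\ne0$ is
\[
h(m)=\begin{cases}20& (m\equiv3,5 \bmod 8),\\ 22&(\text{otherwise}).\end{cases}
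\]
\end{enumerate}
\end{thm}

Thus both the height of the vanishing line and the page on which it first appears are determined for every $m$. Part (1), together with the calculations of \cite{Bau} for $m=1$ and of \cite{Tom} for $m=2,3,4$, gives the differentials in every index. We do not repeat those calculations in full, and our proofs use none of the differentials for $2\le m\le 7$ listed in \cite{Tom}.

\subsection{Outline of the argument}
The proof has four steps.
\begin{enumerate}
\item \textbf{Inverting $g$.} The localized spectral sequence vanishes at $E_{24}$, which gives $h(m)\le22$. This is the Tate spectral sequence argument of \cite{DLS,DKLLW}, where the same bound is obtained for the $Q_8$-fixed points of Morava $E$-theory at height $2$. The $g$-periodic part of $\tmf$ is also discussed in \cite{IKLRZ}.

\item \textbf{Division polynomials.} The third division polynomial gives a map $\Sigma^{16}\TJF_m\to\TJF_{m+8}$. Away from $3$ its cofiber lives on a tame stack, and this forces a splitting. The closest earlier work is \cite{LTY}, where fiber sequences of this kind relate $\TJF_{n^2}$ to $\TMF^{C_n}$; we claim no novelty at odd primes. A $16$-dimensional polynomial generator also occurs in the calculation of $\tmf^*(\mathbb CP^\infty)$ by Davis--Mahowald \cite{DM}.

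\item \textbf{Long differentials.} We construct nonzero elements of filtration $22$ for $m=2,4$. For $m=3$ we use the sparseness of the $E_4$-page.

\item \textbf{Duality.} In negative index, the cofiber sequence of step (2) relates $\TJF_k$ to the dual of $\TJF_{8-k}$. The self-duality of $\TJF_5$ comes from the identity $5=1^2+2^2$. It is a counterpart of Dade's exotic endotrivial $Q_8$-modules, whose appearance in Morava $E$-theory was studied by Baker \cite{Bak}.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls what we need about $\TJF_m$, and Section \ref{sec:setup} introduces the localized spectral sequence. Section \ref{sec:split} proves Theorem \ref{thm:A}(1) and (2). Sections \ref{sec:2}--\ref{sec:5} treat $m=2,3,4,5$; the last of these proves Theorem \ref{thm:A}(3). Section \ref{sec:all} proves Theorem \ref{thm:B}.

\subsection{Conventions}
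\begin{enumerate}
\item $p\colon E\to\Mell$ is the classical universal elliptic curve, $e$ its zero section, and $\omega$ the Hodge bundle.
\item Modules are $\TMF$-modules, tensor products of modules are taken over $\TMF$, and $D$ denotes the dual.
\item Bidegrees are written $(n,s)$, with $n$ the stem and $s$ the filtration. So $d_r$ has bidegree $(-1,r)$. We write $E_r^s$ for the part of filtration $s$. Boundaries count as permanent cycles.
\item Everything is localized at $2$ in Section \ref{sec:setup} and from Section \ref{sec:2} on, except in Remark \ref{rem:minimal}.
\end{enumerate}

\section{Preliminary}\label{sec:prelim}

By Mathew--Meier \cite{MM}, global sections give a symmetric monoidal equivalence from quasi-coherent sheaves on $\cM$ to $\TMF$-modules, also after inverting a set of primes. Write $\widetilde X$ for the sheaf corresponding to a module $X$.

\begin{defn}
A module $X$ is \emph{locally free} if $\pi_1\widetilde X=0$ and $V(X)\coloneqq\pi_0\widetilde X$ is a vector bundle on $\Mell$. Such a module is \emph{acyclic} if $H^s(\Mell;V(X)\otimes\omega^t)=0$ for all $s>0$ and all $t$.
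\end{defn}

The descent spectral sequence (DSS) $E_r(X)$ is that of the filtration $F^tX=\Gamma(\tau_{\ge t}\widetilde X)$. It converges strongly to $\pi_*X$ and is a module over $E_r(\TMF)$. If $X$ is locally free, its $E_2$-term in bidegree $(2t-s,s)$ is $H^s(\Mell;V(X)\otimes\omega^t)$. Hence stem and filtration have the same parity, and $d_r=0$ for even $r$.

For $m\ge1$ we have $R^1p_*\cO_E(me)=0$. So $\TJF_m$ is locally free with bundle $V_m=p_*\cO_E(me)$, and its DSS agrees with the one formed on $\cE$ in \cite{Tom}. Restriction to $e$ sends a section of $\cO_E(me)\otimes\omega^t$ to a modular form of weight $t-m$, which we call its \emph{leading coefficient}.

\begin{thm}[\cite{BM}, \cite{Tom}; see also {\cite[Section 2.2]{LTY}}]\label{thm:cells}
Let $m\ge1$.
\begin{enumerate}
\item There are equivalences $\TJF_m\simeq\TMF\otimes P_m$, compatible with increasing $m$, where $P_m$ has one cell in each of the dimensions $0,4,6,\dots,2m$. Projection to the top cell induces the leading coefficient.
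\item We have $P_1=S^0$, $P_2=S^0\cup_\nu e^4$, $P_3=P_2\cup_{\teta}e^6$ and $P_4=P_3\cup_\zeta e^8$. Here $\teta\in\pi_5P_2$ and $\zeta\in\pi_7P_2$ project to $\eta$ and $2\nu$ on the $4$-cell, up to units.
\item $\TJF_{-m}\simeq\Sigma D\TJF_m$.
\end{enumerate}
\end{thm}

The division polynomials $\psi_2=2y+a_1x+a_3$ and $\psi_3=3x^4+\cdots$ are sections of $\cO_E(3e)\otimes\omega^3$ and $\cO_E(8e)\otimes\omega^8$. Their leading coefficients are $\pm2$ and $3$. For $\ell=2,3$, the zero locus of $\psi_\ell$ over $\bZ[1/\ell]$ is $E[\ell]\smallsetminus e=M_1(\ell)$.

\begin{prop}[\cite{BM}]\label{prop:lifts}
The sections $\psi_2$ and $\psi_3$ lift to elements $b_3\in\pi_6\TJF_3$ and $b_8\in\pi_{16}\TJF_8$.
\end{prop}

\begin{proof}
Both are polynomials in $x$, $y$ and the Weierstrass coefficients, so they are integral weak Jacobi forms. By \cite[Corollary 6.1]{BM}, restated in \cite[Remark 1.4 and Corollary 5.8]{BY}, the edge map from $\pi_n(\tmf\otimes P_\infty)$ to the stable ring of integral weak Jacobi forms is surjective unless $n\equiv4\pmod8$. The map $\pi_{2d}(\tmf\otimes P_d)\to\pi_{2d}(\tmf\otimes P_\infty)$ is surjective by cellularity.
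\end{proof}

\section{The Descent Spectral Sequence: Setup}\label{sec:setup}

The class $g$ is a permanent cycle of bidegree $(20,4)$. Hence $\hE_r(X)\coloneqq g^{-1}E_r(X)$ is a spectral sequence of modules over $\hE_r(\TMF)$. We first list the facts about $\TMF$ that we use. Part (1) below is the result of inverting $g$ in the presentation of the $E_2$-term recalled in \cite[Section 7.1]{Tom}. This eliminates $c_4=\eta^4\Delta g^{-1}$ and $c_6=\eta^3\delta\Delta g^{-1}$.

\begin{thm}[\cite{Bau}, \cite{BR}, \cite{IKLRZ}]\label{thm:TMF}
Put $\Lambda=\hE_2(\TMF)$.
\begin{enumerate}
\item The map $E_2^s(\TMF)\to\Lambda^s$ is surjective for $s=0$ and bijective for $s\ge1$. As a module over $\bZ_{(2)}[g^{\pm1},\Delta^{\pm1}]$, where $\Delta$ has bidegree $(24,0)$, we have $\Lambda=\Lambda_0\oplus N$. Here
\[
N=\bF_2[g^{\pm1},\Delta^{\pm1},\eta]\{\eta^4,\delta\},
\]
with $\delta$ of bidegree $(5,1)$, and $\Lambda_0$ is the sum of the cyclic modules on the following generators, with stems in parentheses.
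\[
\begin{array}{c|l}
s=0&1\ (0)\\
s=1&\eta\ (1),\quad\nu\ (3)\\
s=2&\eta^2\ (2),\quad\nu^2\ (6),\quad\epsilon\ (8),\quad\kappa\ (14)\\
s=3&\eta^3\ (3),\quad\nu^3=\eta\epsilon\ (9),\quad\eta\kappa\ (15),\quad\nu\kappa\ (17)
\end{array}
\]
The annihilator of $1$ is $(8)$, that of $\nu$ is $(4)$, and that of each other generator is $(2)$. Moreover
\[
\eta\nu=\nu\epsilon=\nu\delta=\eta^2\kappa=0,\qquad\nu^2\kappa=4g,\qquad\delta^2=\eta^6\Delta g^{-1}.
\]
\item We have $d_3(\delta)=\eta^4$ and $d_3(\Lambda_0)=0$, so $N$ has no $d_3$-homology and $\hE_4(\TMF)\cong\Lambda_0$. Up to units,
\begin{gather*}
d_5(\Delta)=g\nu,\qquad d_7(\Delta^4)=g\eta^3\Delta^3,\qquad d_9(\epsilon\Delta^6)=g^2\eta\kappa\Delta^4,\\
d_{11}(\kappa\Delta^{4i+2})=g^3\eta\Delta^{4i},\qquad d_{13}(2\nu\Delta^{4i+3})=g^3\kappa\Delta^{4i},\qquad d_{23}(\eta\Delta^5)=g^6 .
\end{gather*}
The classes $\eta,\nu,\epsilon,\kappa,\eta\Delta$ and $\Delta^8$ are permanent cycles, and $\eta\Delta$ detects an element $\eta_1\in\pi_{25}\TMF$ of order $2$. The classes $g\eta^2$, $g\eta^2\Delta$ and $g^5\eta^2\Delta^2$ are nonzero in $E_\infty(\TMF)$.
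\item In $\pi_*\TMF$ we have $4\nu=\eta^3\neq0$, $\langle\nu,\eta,\nu\rangle=\epsilon$ and $\epsilon\kappa=\eta^2\bk$. The group $\pi_n\TMF$ is zero for $n=5,7,23,29,31,61,127$. Every element of $\pi_{57}\TMF$ of filtration at least $3$ is a multiple of $\nu$; the only nonzero one is detected by $\nu^2\cdot\nu\Delta^2$.
\end{enumerate}
\end{thm}

The next lemma is the analogue of the usual comparison between homotopy fixed point and Tate spectral sequences, as used in \cite{DLS}.

\begin{lem}\label{lem:compare}
Let $X=\TMF\otimes P$, where $P$ is a finite spectrum with cells in even dimensions.
\begin{enumerate}
\item The map $\lambda\colon E_r^s(X)\to\hE_r^s(X)$ is surjective for $s\ge0$ and bijective for $s\ge r-1$. A class in $E_2(X)$ is a permanent cycle if and only if its image is.
\item $\hE_{24}(X)=0$ and $E_{24}(X)=E_\infty(X)$.
\item Let $s\ge1$. Then $E_\infty^s(X)\ne0$ if and only if, for some $r>s$, there is a nonzero $d_r$ in $\hE_r(X)$ whose target has filtration congruent to $s$ modulo $4$. In particular, $E_\infty^s(X)=0$ for $s\ge23$.
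\end{enumerate}
\end{lem}

\begin{proof}
For $r=2$, the assertion about $\lambda$ follows from Theorem \ref{thm:TMF}(1) by induction on the cells and the five lemma. Let $B_r\subset Z_r\subset E_2(X)$ be the boundaries and cycles with $E_{r+1}=Z_r/B_r$, and define $\widehat B_r\subset\widehat Z_r$ likewise. We claim that
\[
Z_r^s=\lambda^{-1}\widehat Z_r^s\quad(s\ge0),\qquad\lambda B_r^s=\widehat B^s_{\min(r,s)}\quad(s\ge1).
\]
This is trivial for $r=1$. The claim for $r-1$ shows that $E_r^s\to\hE_r^s$ is surjective for $s\ge0$ and bijective for $s\ge r-1$. A differential $d_r$ with source in nonnegative filtration lands in the bijective range, which gives the claim for $r$. This proves (1).

Since $g^6$ is a $d_{23}$-boundary, the ring $\hE_{24}(\TMF)$ is zero, and so is its module $\hE_{24}(X)$. The claim now gives (2). It also identifies $E_\infty^s(X)$ with $\widehat B_{23}^s/\widehat B^s_{\min(23,s)}$ for $s\ge1$. This proves (3), because multiplication by $g$ is invertible and raises the filtration by $4$.
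\end{proof}

\begin{lem}\label{lem:shift}
Let $X'\to X\to X''$ be a cofiber sequence of locally free modules. Then each $F^tX'\to F^tX\to F^tX''$ is a cofiber sequence. If $X$ is acyclic, there is an isomorphism of spectral sequences $\hE_r(X')\cong\hE_r(X'')[-1,1]$, linear over $\hE_r(\TMF)$ up to sign.
\end{lem}

\begin{proof}
The odd homotopy sheaves vanish, so the even ones form short exact sequences. Hence truncation preserves the cofiber sequence. The maps $F^tX''\to\Sigma F^tX'$ induce a map of spectral sequences, which on $E_2$ is the connecting homomorphism of sheaf cohomology. If $X$ is acyclic then $\hE_2(X)=0$, so this map becomes an isomorphism after inverting $g$.
\end{proof}

\section{\texorpdfstring{Division Polynomials and Splittings of $\TJF$}{Division Polynomials and Splittings of TJF}}\label{sec:split}

In this section we work over $\bZ$ or a localization of $\bZ$. Recall that a Deligne--Mumford stack is \emph{tame} if the order of the automorphism group of each geometric point is invertible in its field of definition.

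\begin{lem}\label{lem:split}
Let $d\ge1$ and $f\in\pi_{2d}\TJF_d$. Suppose that the section of $\cO_E(de)\otimes\omega^d$ underlying $f$ has invertible leading coefficient, and that its zero locus $Z\subset E$ is tame.
\begin{enumerate}
\item There is an acyclic module $W_f$ with $V(W_f)=p_*\cO_Z$, together with a cofiber sequence
\[
\Sigma^{2d}\TJF_m\xrightarrow{\ f\ }\TJF_{m+d}\longrightarrow W_f
\]
for every $m\in\bZ$. The groups $\pi_*W_f$ are even and torsion-free.
\item The sequence splits for $m\ge1$.
\item Every locally free module $X$ with $V(X)\cong p_*\cO_Z$ is equivalent to $W_f$.
\end{enumerate}
\end{lem}

\begin{proof}
The section is invertible along $e$. So $Z$ is a relative effective Cartier divisor disjoint from $e$, and it is finite and flat of degree $d$ over $\Mell$. Let $\cC$ be the cofiber of $f\colon\Sigma^{2d}\cO_\cE(-de)\to\cO_\cE$. Its homotopy sheaves are $\cO_Z\otimes\omega^t$ in degree $2t$ and zero in odd degrees. Since $Z$ misses $e$, all the maps $\cC(me)\to\cC((m+1)e)$ are equivalences. Put $W_f=\Gamma(\cE,\cC)$. Twisting by $\cO_\cE((m+d)e)$ and taking sections gives the cofiber sequence.

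The coarse space of $Z$ is finite over the $j$-line, hence affine. As $Z$ is tame, pushforward to the coarse space is exact \cite[Lemma 2.3.4]{AV}. So quasi-coherent sheaves on $Z$ have no higher cohomology. Equivalently, quasi-coherent $p_*\cO_Z$-modules on $\Mell$ have no higher cohomology. In particular $W_f$ is acyclic, and $\pi_*W_f$ consists of sections of vector bundles. This proves (1).

For any locally free $X$, the bundle $V(DW_f\otimes X)=\mathcal Hom(p_*\cO_Z,V(X))$ is a $p_*\cO_Z$-module. Thus $DW_f\otimes X$ is acyclic, and its DSS gives
\[
[W_f,\Sigma X]_{\TMF}=0,\qquad[W_f,X]_{\TMF}=\operatorname{Hom}(p_*\cO_Z,V(X)).
\]
The first equality, with $X=\Sigma^{2d}\TJF_m$, proves (2). The second lifts an isomorphism of bundles to an equivalence, which proves (3).
\end{proof}

\begin{lem}\label{lem:tame}
The hypotheses of Lemma \ref{lem:split} hold for $b_3$ over $\bZ[1/2]$, for $b_8$ over $\bZ[1/3]$, and for
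\[
19\,b_8^3-2\,b_3^8\in\pi_{48}\TJF_{24}
\]
over $\bZ$. In the first two cases, $W_f$ is $\TMF_1(2)$ and $\TMF_1(3)$ respectively.
\end{lem}

\begin{proof}
The leading coefficients are $\pm2$, $3$ and $19\cdot3^3-2\cdot2^8=1$. A geometric point of $Z$ is an elliptic curve $C$ with a point $P\ne e$. If tameness fails there, then $P$ is fixed by an automorphism $\sigma$ of $C$ whose order is the characteristic $\ell$, and so $\ell$ is $2$ or $3$.

If $\ell=3$, then $C$ is supersingular and $1+\sigma+\sigma^2=0$. Hence $3P=e$, and so $P=e$. If $\ell=2$, then $\sigma=-1$ and $2P=e$. But in characteristic $2$ our section is a power of $\psi_3$, so $3P=e$ as well, and again $P=e$. Thus $Z$ is tame. The last assertion follows from Lemma \ref{lem:split}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2)]
The two lemmas give (1). After inverting $3$ they also give
\[
\TJF_{m+8}\simeq\Sigma^{16}\TJF_m\oplus\TMF_1(3)\qquad(m\ge1),
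\]
and the first formula in (2) follows by induction. The composite of $b_8\colon\Sigma^{16}\TMF\to\TJF_8$ with the projection to the top cell is multiplication by $3$ on homotopy sheaves. This gives the second formula.

Now localize at $2$. The stack $\Mell$ is connected, so a nonzero summand of a locally free module has nonzero fiber at the supersingular curve $C$ over $\overline\bF_2$. It suffices to show that the fibers of our modules are indecomposable representations of $Q_8\subset\operatorname{Aut}(C)\cong SL_2(\bF_3)$.

This group acts simply transitively on $C[3]\smallsetminus e$. So the fiber of $V(\TMF_1(3))$ is the regular representation. For $k\le7$, restriction to these eight points embeds $H^0(C,\cO(ke))$ in it. The regular representation of a $2$-group in characteristic $2$ has a one-dimensional socle, so all its nonzero subrepresentations are indecomposable.
\end{proof}

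In negative index the cofiber sequence gives a reflection.

\begin{prop}\label{prop:reflect}
For $1\le k\le7$ there is, after inverting $3$, a cofiber sequence
\[
\TJF_k\longrightarrow\TMF_1(3)\longrightarrow\Sigma^{18}D\TJF_{8-k}.
\]
At the prime $2$ it induces an isomorphism $\hE_r(k)\cong\hE_r(D\TJF_{8-k})[17,1]$.
\end{prop}

\begin{proof}
Rotate the sequence of Lemma \ref{lem:split} for $f=b_8$ and $m=k-8$. Its third term is $\Sigma^{17}\TJF_{k-8}$, which is $\Sigma^{18}D\TJF_{8-k}$ by Theorem \ref{thm:cells}(3). Now apply Lemma \ref{lem:shift}.
\end{proof}

\begin{rem}\label{rem:conn}
Although $\Sigma^{16}\TMF$ is a $2$-local summand of $\TJF_9$, the module $\Sigma^{16}\tmf$ is not a summand of $\tmf\otimes P_9$. A retraction would give a map $P_9\to\Sigma^{16}\tmf$ lifting the generator of $H^{16}(P_9;\bF_2)$, so $Sq^2$ would vanish on that generator. But $P_9/P_1=\Sigma^2\mathbb CP^8$, and $Sq^2$ is nonzero on $H^{14}(\mathbb CP^8;\bF_2)$.
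\end{rem}

\section{\texorpdfstring{$\TJF_2$}{TJF2}}\label{sec:2}

From now on we work at the prime $2$. As in \cite{Tom}, $x_n$ denotes the generator belonging to the $n$-cell. Consider the cofiber sequence
\[
\TMF\xrightarrow{\ x_0\ }\TJF_2\longrightarrow\Sigma^4\TMF\xrightarrow{\ \nu\ }\Sigma\TMF .
\]
On $E_2$, the kernel of $x_0$ consists of the multiples of $\nu$. There are no modular forms of odd weight, so
\begin{equation}\label{eq:inj}
x_0\colon E_2^1(\TMF)\to E_2^1(2)\ \text{ is injective in stems }n\equiv1\pmod4 .
\end{equation}
Since $\pi_{23}\TMF=0$, we can choose $w\in\pi_{24}\TJF_2$ projecting to $\bk$ on the top cell.

\begin{lem}\label{lem:w}
The element $w$ is represented in $E_2^0(2)$ by $f_0x_0$, where $f_0\in E_2^0(\TMF)$ is a $d_3$-cycle whose class in $\hE_4(\TMF)$ is an odd multiple of $\Delta$. In particular, $\Delta x_0$ is a permanent cycle in $\hE_r(m)$ for $m\ge2$.
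\end{lem}

\begin{proof}
This is an instance of the geometric boundary argument. We have $\pi_{24}F^{24}X=\pi_{24}X$ for every $X$, and $\bk$ lifts to $\pi_{24}F^{28}\Sigma^4\TMF$ with leading term $g$. So the pair $(w,\bk)$ lifts to the pullback $Y$ of
\[
F^{24}\TJF_2\longrightarrow F^{24}\Sigma^4\TMF\longleftarrow F^{28}\Sigma^4\TMF .
\]
By Lemma \ref{lem:shift} there is a cofiber sequence
\[
F^{28}\TMF\longrightarrow Y\longrightarrow(F^{24}/F^{28})\TMF\oplus F^{28}\Sigma^4\TMF .
\]
Let $(f,\bk)$ be the image of our lift. Then $w\equiv fx_0$ modulo $F^{28}$, and the boundaries of $f$ and $\bk$ in $\pi_{23}F^{28}\TMF$ agree up to sign. The boundary of $\bk$ has leading term $g\nu$, up to a unit. So the leading term $f_0$ of $f$ is a $d_3$-cycle, and $d_5(f_0)$ is a unit times $g\nu$. In bidegree $(24,0)$ the group $\hE_4(\TMF)$ is generated by $\Delta$. Hence $f_0$ is an odd multiple of $\Delta$ there.
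\end{proof}

\begin{prop}\label{prop:2}
For $m=1$ and $m=2$, both $E_\infty^{21}(m)$ and $E_\infty^{22}(m)$ are nonzero.
\end{prop}

\begin{proof}
For $m=1$, the element $\bk^5\eta_1^2$ is nonzero by Theorem \ref{thm:TMF}(2), and hence so is $\bk^5\eta_1$. Their filtrations are at least $22$ and $21$. Equality holds by parity and Lemma \ref{lem:compare}(3). The same reasoning applies to $m=2$ once we show that $\bk^5\eta_1\teta\ne0$ in $\pi_{130}\TJF_2$.

The element $\eta w-\bk\teta$ projects to zero on the top cell. So
\[
\eta w-\bk\teta=\xi x_0\qquad\text{for some }\xi\in\pi_{25}\TMF .
\]
Since $\bk\teta$ has filtration at least $5$, \eqref{eq:inj} shows that $\xi$ is represented by $\eta f_0$, which equals $\eta\Delta$ in $\hE_4(\TMF)$. Therefore $\bk^4\eta_1\xi$ is detected by $g^4\eta^2\Delta^2$ and is nonzero. Now $\eta\bk^3\in\pi_{61}\TMF=0$, so
\[
\bk^5\eta_1\teta=-\bk^4\eta_1\xi\,x_0 .
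\]
The right side is nonzero, because $\pi_{127}\TMF=0$ makes $x_0$ injective on $\pi_{130}$.
\end{proof}

\section{\texorpdfstring{$\TJF_3$}{TJF3}}\label{sec:3}

The page $\hE_4$ is periodic under $g$ and $\Delta$. We call the class of a bidegree modulo $(20,4)$ and $(24,0)$ its \emph{position}, and we represent it with $0\le n<24$ and $0\le s\le3$.

\subsection{\texorpdfstring{$E_4$-term}{E4-term}}

\begin{prop}\label{prop:E4}
The page $\hE_4(3)$ vanishes outside the following positions.
\[
\begin{array}{c|c|c|c|c}
s&0&1&2&3\\\hline
n&0,\ 6&1,\ 7,\ 9&12,\ 14&15,\ 21
\end{array}
\]
The groups in bidegrees $(0,0)$, $(1,1)$ and $(14,2)$ are nonzero and are generated by $x_0$, $\eta x_0$ and $\kappa x_0$. The group in bidegree $(9,1)$ is generated by $\nu b_3$.
\end{prop}

\begin{proof}
The cell filtration gives a $\Lambda$-linear spectral sequence from $\Lambda\{x_0,x_4,x_6\}$ to $\hE_2(3)$. Its first two differentials are $x_6\mapsto\eta x_4$ and $x_4\mapsto\nu x_0$. By Theorem \ref{thm:TMF}(1), they leave $Nx_0$ and the following generators over $\bZ_{(2)}[g^{\pm1},\Delta^{\pm1}]$:
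\[
\{1,\eta,\eta^2,\eta^3,\epsilon,\kappa,\eta\kappa\}x_0,\qquad
\{4,2\nu,\delta,\epsilon\}x_4,\qquad
\{2,\nu,\nu^2,\nu^3,\eta\kappa,\nu\kappa\}x_6 .
\]
The last differential goes from the $x_6$-column to $(\Lambda/\nu)x_0$. Its source is annihilated by $\eta$, so its image lies in the span of $2x_0$, $\epsilon x_0$ and $\eta\kappa x_0$.

The bracket $\langle\nu,\eta,\nu\rangle=\epsilon$ gives $\epsilon x_0=\nu\teta$ in $\pi_8\TJF_2$. So $\epsilon x_0=0$ in $\pi_8\TJF_3$. No differential of the DSS can hit filtration $2$, so $\epsilon x_0=0$ in $E_2(3)$. Thus the last differential sends $\nu x_6$ to $\epsilon x_0$.

It follows that $Nx_0\cong N$ is a subcomplex of $(\hE_2(3),d_3)$ without homology. So $\hE_4(3)$ is the homology of the quotient $A=\hE_2(3)/Nx_0$. The associated graded of $A$ is a subquotient of the module on the following generators.
\[
\begin{array}{c|l}
s=0&x_0\ (0),\quad4x_4\ (4),\quad2x_6\ (6)\\
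s=1&\eta x_0\ (1),\quad2\nu x_4\ (7),\quad\delta x_4,\ 2\nu x_6\ (9)\\
s=2&\eta^2x_0\ (2),\quad\epsilon x_4,\ \nu^2x_6\ (12),\quad\kappa x_0\ (14)\\
s=3&\eta^3x_0\ (3),\quad\eta\kappa x_0,\ \nu^3x_6\ (15),\quad\eta\kappa x_6\ (21),\quad\nu\kappa x_6\ (23)
\end{array}
\]
All these generators have order $2$, except $x_0$ and $2x_6$. The classes $\kappa x_0$ and $\eta^ix_0$ for $0\le i\le3$ are nonzero in $A$.

In homotopy, $\eta^3x_0=4\nu x_0=0$. So $\eta^3x_0$ is a $d_3$-boundary, and positions $(4,0)$ and $(3,3)$ cancel. Also $\eta^2\bk x_0=\kappa\epsilon x_0=0$ in homotopy. So $g\eta^2x_0$ is hit from bidegree $(23,3)$ or $(23,1)$. Since $A$ vanishes at $(23,1)$, positions $(23,3)$ and $(2,2)$ cancel under $d_3$. This gives the stated table.

A $d_3$ hitting $x_0$, $\eta x_0$ or $\kappa x_0$ would start at position $(21,1)$, $(22,2)$ or $(11,3)$, where $A$ vanishes. So these three classes are nonzero in $\hE_4(3)$.

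Finally, $A$ has order at most $4$ in bidegree $(9,1)$. The element $2\nu b_3\in\pi_9\TJF_3$ projects to $4\nu=\eta^3$ on the top cell, so it is nonzero of filtration at most $3$. As $E_4(3)$ vanishes at $(9,3)$, it has filtration $1$. Thus $2\nu b_3\ne0$ in $\hE_2(3)$. It is annihilated by $\eta$, so it does not lie in $Nx_0$. Hence $\nu b_3$ has order $4$ in $A$.
\end{proof}

\subsection{Higher Differentials}
A differential $d_r$ with target at position $(0,0)$ or $(1,1)$ has its source at the following position.
\begin{equation}\label{eq:sources}
\begin{array}{c|cccccccccc}
r&5&7&9&11&13&15&17&19&21&23\\\hline
(0,0)&(17,3)&(17,1)&(13,3)&(13,1)&(9,3)&\mathbf{(9,1)}&(5,3)&(5,1)&(1,3)&\mathbf{(1,1)}\\
(1,1)&(22,0)&(18,2)&(18,0)&\mathbf{(14,2)}&(14,0)&(10,2)&(10,0)&(6,2)&\mathbf{(6,0)}&(2,2)
\end{array}
\end{equation}
By Proposition \ref{prop:E4}, only the four bold positions can carry nonzero groups. The two differentials in the next lemma correspond to the last two listed in \cite[Section 8]{Tom}.

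\begin{lem}\label{lem:long}
In $\hE_r(3)$ there is a nonzero differential $d_{23}(\eta\Delta^6x_0)=g^6\Delta x_0$, and $\eta\Delta^2x_0$ is the target of a nonzero $d_{21}$.
\end{lem}

\begin{proof}
The classes $\Delta x_0$ and $\eta\Delta^2x_0=\eta\Delta\cdot\Delta x_0$ are permanent cycles by Lemma \ref{lem:w}, and they are nonzero in $\hE_4(3)$. Since $\hE_{24}(3)=0$, both must be hit.

A $d_{15}$ into the bidegree of $\Delta x_0$ starts in the group generated by $g^{-4}\nu\Delta^4b_3$. This group is killed by $d_5(g^{-5}\Delta^5b_3)$. So \eqref{eq:sources} leaves only the stated $d_{23}$. A $d_{11}$ hitting $\eta\Delta^2x_0$ would start on $g^{-3}\kappa\Delta^4x_0$, which is the image of a permanent cycle of $\hE_r(\TMF)$. So \eqref{eq:sources} leaves only $d_{21}$.
\end{proof}

\begin{lem}\label{lem:kappa}
The class $\kappa\Delta^ix_0$ is zero in $\hE_{14}(3)$ if $i\equiv0,1\pmod4$, and it supports a nonzero $d_{11}$ otherwise. If $\Delta^ix_0$ is a permanent cycle in $\hE_r(3)$, then $i\equiv0$, $1$ or $4\pmod8$.
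\end{lem}

\begin{proof}
Multiply the differentials $d_{13}$ and $d_{11}$ of Theorem \ref{thm:TMF}(2) by the permanent cycles $x_0$ and $\Delta x_0$. The first gives the assertion for $i\equiv0,1\pmod4$. The second gives $d_{11}(\kappa\Delta^ix_0)=g^3\eta\Delta^{i-2}x_0$ for $i\equiv2,3\pmod4$. This target is nonzero in $\hE_{11}(3)$ by \eqref{eq:sources}.

If $\Delta^ix_0$ is a permanent cycle, then so are its products with $\kappa$ and $\eta\Delta$. The first product excludes $i\equiv2,3\pmod4$. The second excludes $i\equiv5\pmod8$, by Lemma \ref{lem:long} and $\Delta^8$-periodicity.
\end{proof}

\begin{prop}\label{prop:3}
The differential $d_{23}$ of $\hE_r(3)$ is nonzero, and all its nonzero values have filtration divisible by $4$. There is a nonzero $d_{21}$ whose target has filtration $1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:long}, it remains to show that $d_{23}$ vanishes at positions with $s\ne1$. It sends position $(n,0)$ to $(n-5,3)$, and position $(n,s)$ to $(n-1,s-1)$ for $s=1,2,3$. By Proposition \ref{prop:E4}, the only possibility with $s\neq1$ is from $(15,3)$ to $(14,2)$. But $\hE_{14}(3)$ vanishes at position $(14,2)$ by Lemma \ref{lem:kappa}.
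\end{proof}

\section{\texorpdfstring{$\TJF_4$}{TJF4}}\label{sec:4}

\begin{prop}\label{prop:4}
The group $E_\infty^{22}(4)$ is nonzero.
\end{prop}

\begin{proof}
Let $P'=P_2\cup_\zeta e^8$. It maps to $P_4$ with degree one on the top cell. We first show that $\eta_1^2\zeta=0$ in $\pi_{57}\TJF_2$.

This element projects to $2\nu\eta_1^2=0$ on the $4$-cell, so it equals $\xi x_0$ for some $\xi\in\pi_{57}\TMF$. It is a product of three elements of odd stem, so it has filtration at least $3$. By \eqref{eq:inj}, the same is true of $\xi$. By Theorem \ref{thm:TMF}(3), $\xi$ is then a multiple of $\nu$, and $\xi x_0=0$.

Hence there is $y\in\pi_{58}(\TMF\otimes P')$ projecting to $\eta_1^2$ on the top cell. The cells of $P'$ have dimensions $0,4,8$, so $E_2^0(\TMF\otimes P')$ is concentrated in stems divisible by $4$. Therefore $y$ has filtration at least $2$. The image of $\bk^5y$ in $\pi_{158}\TJF_4$ has filtration at least $22$, and it is nonzero because it projects to $\bk^5\eta_1^2$. Its filtration is exactly $22$ by Lemma \ref{lem:compare}(3).
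\end{proof}

\section{\texorpdfstring{$\TJF_5$}{TJF5}}\label{sec:5}

We prove Theorem \ref{thm:A}(3) by constructing a nondegenerate class in the DSS of $\TJF_5\otimes\TJF_5$ and showing that it survives.

\subsection{\texorpdfstring{$E_2$-term}{E2-term}}

\begin{lem}\label{lem:theta}
There is a section $\theta$ of $V_5\otimes V_5\otimes\omega^8$ with the following properties.
\begin{enumerate}
\item $\hE_2(\TJF_5\otimes\TJF_5)$ is the free $\Lambda$-module on $\theta$.
\item The map $V_5^\vee\to V_5\otimes\omega^8$ defined by $\theta$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon E^2\to\Mell$ be the fiber square of $E$, and let $L=\cO(e)\boxtimes\cO(e)$. Consider the isogeny
\[
\phi\colon E^2\to E^2,\qquad(z_1,z_2)\mapsto(z_1+2z_2,\ 2z_1-z_2).
\]
Its kernel is the \'etale group $K=\{(t,2t):t\in E[5]\}$.

On a geometric fiber, the restriction of $\phi^*L$ to any horizontal or vertical copy of the curve is given by a divisor of degree $1+4=5$ with sum zero. So $\phi^*L\otimes L^{-5}$ is trivial on geometric fibers by the seesaw principle. As $\Mell$ is reduced, this bundle is pulled back from $\Mell$. Its restriction to the origin is $\omega^{-2}\otimes\omega^{10}$. Hence $\phi^*L\cong L^5\otimes\omega^8$ and
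\[
\pi_*\phi^*L\cong V_5\otimes V_5\otimes\omega^8 .
\]
Let $\theta$ be the pullback of the canonical section of $L$.

The group $K$ acts on $\pi_*\phi^*L$. Since $5$ is invertible, the \'etale local decomposition into eigenspaces exhibits this bundle as a pushforward from the Cartier dual
\[
K^\vee\cong E[5]=\Mell\sqcup M_1(5).
\]
The summand belonging to the trivial character is $\pi_*L=\cO\cdot\theta$. The other summand comes from the affine scheme $M_1(5)$, so none of its twists by powers of $\omega$ has higher cohomology. This proves (1).

For (2), let $C$ be a geometric fiber and put $H=H^0(C,\cO(5e))$. Translation gives a projective representation of $C[5]$ on $H$, which is irreducible \cite[\S1, Theorem 2]{Mum}. The tensor $\theta\in H\otimes H$ is nonzero, and the line it spans is preserved by $(t,2t)$ for every $t\in C[5]$. So the image of $\theta\colon H^\vee\to H$ is a nonzero invariant subspace, and hence equals $H$.
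\end{proof}

\subsection{Higher Differentials}
The next lemma follows the pattern of the calculation of the Picard group of $\TMF$ in \cite{MS}.

\begin{lem}\label{lem:j}
There is an integer $j$ such that $\Delta^j\theta$ is a permanent cycle. For any such $j$, we have $\Sigma^{16+24j}D\TJF_5\simeq\TJF_5$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compare}(1) we may work in $\hE_r$. Write $d_3\theta=f\theta$, where $f\in\Lambda$ has bidegree $(-1,3)$. Every element of this bidegree has the form $f=\delta\varphi$ with $\varphi\in\bF_2[g^{\pm1},\Delta^{\pm1}][\eta]$. The equation $d_3d_3\theta=0$ says that $d_3f=f^2$, that is,
\[
\eta^4\varphi=\eta^6\Delta g^{-1}\varphi^2 .
\]
Comparing degrees in $\eta$ gives $\varphi=0$.

As long as a generator $\Delta^j\theta$ survives, the page $\hE_r$ is free on it over $\hE_r(\TMF)$. In stem $-1$ and filtrations $5$ to $23$, the group $\Lambda_0$ is generated by
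\[
g\nu\Delta^{-1},\qquad g\eta^3\Delta^{-1},\qquad g^4\eta\kappa\Delta^{-4},
\]
of filtrations $5$, $7$ and $19$. Up to units, the first is $\Delta^{-1}d_5(\Delta)$ and the second is $\Delta^{-4}d_7(\Delta^4)$. So we can choose $j$ modulo $4$ to make $d_5(\Delta^j\theta)=0$, and then $j$ modulo $8$ to make $d_7(\Delta^j\theta)=0$. The third class is a $d_9$-boundary, so no later differential on $\Delta^j\theta$ is possible.

An element of $\pi_{16+24j}(\TJF_5\otimes\TJF_5)$ represented by $\Delta^j\theta$ is adjoint to a map $\Sigma^{16+24j}D\TJF_5\to\TJF_5$. By Lemma \ref{lem:theta}(2), this map is an isomorphism on homotopy sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Since $\Delta^8$ is a permanent cycle, it suffices to show that $j\equiv0\pmod8$. Put $Q=\Sigma^6D\TJF_3$, a module with cells in dimensions $0,2,6$. Proposition \ref{prop:reflect} for $k=5$ and $k=3$, together with Lemma \ref{lem:j}, gives isomorphisms
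\[
\hE_r(Q)\longrightarrow\hE_r(5)\longrightarrow\hE_r(3)
\]
of bidegrees $(11,1)$ and $(1-24j,1)$. Let $\Phi$ be the composite.

Since $\pi_n\TMF=0$ for $n=5,7,29,31$, the $2$-skeleton of $Q$ has no homotopy in degrees $7$ and $31$. So there are elements $u_0\in\pi_8Q$ and $u_1\in\pi_{32}Q$ projecting to $\eta^2$ and $\eta\eta_1$ on the top cell.

The element $\bk u_i$ has filtration at least $4$. The map $\Phi$ carries bidegree $(28+24i,4)$ to position $(20,2)$, where $\hE_4(3)$ vanishes. Hence $\bk u_i$ is represented by a permanent cycle $z_i$ of filtration $6$. By Theorem \ref{thm:TMF}(2), the projection of $z_i$ to the top cell is the class $g\eta^2\Delta^i$ of $\hE_4(\TMF)$. In particular, $\eta z_i\ne0$ in $\hE_4(Q)$.

By Proposition \ref{prop:E4}, $\Phi(z_i)$ is therefore an odd multiple of $g^2\Delta^{i-j}x_0$. So $\Delta^{-j}x_0$ and $\Delta^{1-j}x_0$ are both permanent cycles in $\hE_r(3)$. By Lemma \ref{lem:kappa}, both $-j$ and $1-j$ lie in $\{0,1,4\}$ modulo $8$. This forces $j\equiv0\pmod8$.
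\end{proof}

\section{\texorpdfstring{DSS for $\TJF_m$}{DSS for TJFm}}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The module $\TMF_1(3)$ is acyclic, so Theorem \ref{thm:A}(2) gives
\[
\hE_r(m+8)\cong\hE_r(m)[16,0],\qquad\hE_r(8)\cong\hE_r(7)\oplus\hE_r(1)[16,0].
\]
We have $D\TJF_1\simeq\TJF_1$ and $D\TJF_2\simeq\Sigma^{-4}\TJF_2$ from the cell structure, and $D\TJF_5\simeq\Sigma^{-16}\TJF_5$ by Theorem \ref{thm:A}(3). Proposition \ref{prop:reflect} for $k=7,6,3$ now gives
\[
\hE_r(7)\cong\hE_r(1)[17,1],\qquad\hE_r(6)\cong\hE_r(2)[13,1],\qquad\hE_r(3)\cong\hE_r(5)[1,1].
\]
This proves (1).

By Lemma \ref{lem:compare}, we have $E_{24}(m)=E_\infty(m)$ and $h(m)\le22$. Say that a nonzero differential of $\hE_r(m)$ has \emph{type} $s\in\bZ/4$ if its target has filtration congruent to $s$. Lemma \ref{lem:compare}(3) gives the following criteria.
\begin{itemize}
\item $E_\infty^{22}(m)\ne0$ if and only if there is a $d_{23}$ of type $2$.
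\item $E_\infty^{21}(m)\ne0$ if and only if there is a $d_{23}$ of type $1$.
\item $E_\infty^{20}(m)\ne0$ if and only if there is a $d_{21}$ or a $d_{23}$ of type $0$.
\end{itemize}
By (1), we may assume that $1\le m\le8$.

For $m=1,2$, Proposition \ref{prop:2} shows that there are differentials $d_{23}$ of types $1$ and $2$. By (1), those of type $1$ give differentials of type $2$ for $m=6,7,8$. For $m=4$ there is a $d_{23}$ of type $2$ by Proposition \ref{prop:4}. So $h(m)=22$ in these six cases.

For $m=3$, Proposition \ref{prop:3} shows that $d_{23}$ is nonzero and occurs only with type $0$. So $h(3)=20$. Passing to $m=5$ lowers all types by one. Thus $d_{23}$ is nonzero and occurs only with type $3$, and there is a $d_{21}$ of type $0$. So $h(5)=20$. This proves (3).

In every case we have found a nonzero $d_{23}$ in $\hE_r(m)$. By Lemma \ref{lem:compare}(1), its products with all large powers of $g$ are nonzero differentials of $E_r(m)$. This proves (2).
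\end{proof}

\begin{rem}\label{rem:minimal}
The function $h$ has minimal period $8$, so the period in Theorem \ref{thm:A}(2) cannot be reduced.

The same method applies at the prime $3$, where the spectral sequence is known from \cite{BM}. One inverts the class $\beta$ of bidegree $(10,2)$ instead of $g$. By \cite{Bau}, the localized $E_2$-term of $\TMF$ is $\bF_3[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2)$, and its differentials are generated by $d_5(\Delta)=\pm\alpha\beta^2$ and $d_9(\alpha\Delta^2)=\pm\beta^5$. All targets of $d_9$ have even filtration, so the proof of Lemma \ref{lem:compare} gives top filtration $8$ for $\TJF_1$. Lemma \ref{lem:split} for $f=b_3$ and $m=-1$ gives a cofiber sequence $\TJF_2\to\TMF_1(2)\to\Sigma^8\TMF$. So for $\TJF_2$ the targets of $d_9$ have odd filtration, and the top filtration is $7$. Finally, $\TJF_3\simeq\TJF_2\oplus\Sigma^6\TMF$ and $\TJF_{m+3}\simeq\Sigma^6\TJF_m\oplus\TMF_1(2)$.

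Hence the top filtration at the prime $3$ is $7$ for $m\equiv2\pmod3$ and $8$ otherwise. This function has minimal period $3$. Therefore the period $24$ in Theorem \ref{thm:A}(1) is minimal as well.
\end{rem}

\begin{thebibliography}{DKLLW}

\bibitem[AV]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[Bak]{Bak} A.~Baker, \emph{Endotrivial modules for the quaternion group and iterated Jokers in chromatic homotopy theory}, arXiv:2309.05921.

\bibitem[Bau]{Bau} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008), 11--40.

\bibitem[BM]{BM} T.~Bauer and L.~Meier, \emph{Topological Jacobi forms}, arXiv:2508.08010.

\bibitem[BY]{BY} T.~Bauer and M.~Yamashita, \emph{The $U(1)$-topological elliptic genus is surjective}, arXiv:2604.22949.

\bibitem[BR]{BR} R.~R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. \textbf{253}, Amer. Math. Soc., 2021.

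\bibitem[DM]{DM} D.~M.~Davis and M.~Mahowald, \emph{Nonimmersions of $RP^n$ implied by tmf, revisited}, arXiv:0704.0798.

\bibitem[DKLLW]{DKLLW} Z.~Duan, H.~J.~Kong, G.~Li, Y.~Lu and G.~Wang, \emph{$RO(G)$-graded homotopy fixed point spectral sequence for height $2$ Morava $E$-theory}, arXiv:2209.01830.

\bibitem[DLS]{DLS} Z.~Duan, G.~Li and X.~D.~Shi, \emph{Vanishing lines in chromatic homotopy theory}, arXiv:2204.08600.

\bibitem[GM]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023), 2638--2693.

\bibitem[IKLRZ]{IKLRZ} D.~C.~Isaksen, H.~J.~Kong, G.~Li, Y.~Ruan and H.~Zhu, \emph{The $\mathbb C$-motivic Adams--Novikov spectral sequence for topological modular forms}, arXiv:2302.09123.

\bibitem[LTY]{LTY} Y.-H.~Lin, A.~Tominaga and M.~Yamashita, \emph{Genuine $C_n$-equivariant TMF}, arXiv:2510.23602.

\bibitem[LY]{LY} Y.-H.~Lin and M.~Yamashita, \emph{Topological elliptic genera I---The mathematical foundation}, arXiv:2412.02298.

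\bibitem[MM]{MM} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. \textbf{8} (2015), 476--528.

\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016), 3133--3217.

\bibitem[Mum]{Mum} D.~Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math. \textbf{1} (1966), 287--354.

\bibitem[Tom]{Tom} A.~Tominaga, \emph{Computation of topological Jacobi forms}, arXiv:2602.01584.

\end{thebibliography}

\end{document}
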